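\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{coro}[tm]{Corollary}
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Scale-invariant estimates and pointwise persistence in the parabolic-parabolic chemotaxis system with arbitrary logistic damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system
\[
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\qquad \tau v_t=\Delta v-\lambda v+\mu u
\]
with no restriction on the size of the positive constants $\chi,a,b,\lambda,\mu,\tau$. The classical a priori bounds for this system are supercritical when $N\ge3$. We first prove that, for $N\le4$, every weak solution nevertheless satisfies a scale-invariant bound with a universal constant. In particular, a small ball of radius $r$ carries mass at most $Cr^{N-2}$. Next, we prove estimates of Harnack type: up to lower order terms,
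\[
|\nabla v|^2\le Cu,\qquad |\nabla u|\le Cu^{3/2},\qquad |u_t|\le Cu^2 .
\]
Thus $u$ is continuous with values in $[0,\infty]$, is smooth where it is finite, and is at least $c/(|x-x_0|^2+|t-t_0|)$ near any singular point $(x_0,t_0)$. We then show that, for $N\le4$, every global weak solution on $\R^N$ with strictly positive initial density is eventually bounded below everywhere by a constant independent of the data. This removes the condition $b>\frac{N\chi\mu}4$, and all boundedness assumptions, from the persistence theorem of Shen and Xue in these dimensions. Persistence of local geometric means holds in all dimensions. Finally, we show that the scale-invariant bound fails for every $N\ge5$ when $b<\frac{N-4}{N-2}\chi\mu$.
\end{abstract}

\section{Introduction and statements of the main results}

This paper concerns the regularity and the persistence of solutions of
\begin{equation}\label{main}
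\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\\
\tau v_t=\Delta v-\lambda v+\mu u,& x\in\R^N.
\end{cases}
\end{equation}
Here $u$ is the density of a population, and $v$ is the concentration of an attractant which the population produces at rate $\mu$ and which decays at rate $\lambda$. The constant $\chi$ measures the attraction, $\tau$ is the relaxation time of the signal, and $u(a-bu)$ accounts for birth and death. The model goes back to Keller and Segel \cite{KeSe}. Two basic questions are how strongly the population can concentrate and how far it can be depleted.

Consider first bounded domains with Neumann boundary conditions and $\lambda=\mu=1$. Planar solutions are bounded for every $b>0$ \cite{OTYM}. In higher dimensions, boundedness for all data is known only under strong damping. On convex domains $b>\frac{N\chi}4$ suffices; see Winkler \cite{Wi10} for $\tau=1$ and Jiang \cite{Ji} for all $\tau>0$. For $N=3$ and $\tau=1$, Fuest \cite{Fu} has recently reached $b\ge0.2205\chi$. For smaller $b$ there are global weak solutions \cite{La}. They are known to become smooth eventually if the growth rate $a$ is small, by \cite{La} for $N=3$ and \cite{TZK} for $N=4$. Blow-up has been found for sufficiently weak subquadratic damping \cite{Blow}, and for quadratic damping in the parabolic-elliptic problem \cite{LWZ}.

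As for depletion, the simulations of Painter and Hillen \cite{PaHi} show the density becoming extremely small on large regions. Tao and Winkler \cite{TaWi} proved that the total mass of a global classical solution stays away from zero. Issa and Shen \cite{IsSh} obtained pointwise lower bounds under conditions which keep solutions bounded.

On the whole space, pointwise persistence was established by Salako and Shen \cite{SaSh} for the parabolic-elliptic system, and by Shen and Xue \cite{ShXu} for \eqref{main} with $\tau=1$ and $b>\frac{N\chi\mu}4$. See \cite{HSZ} for further results on global existence. These proofs of pointwise persistence begin with a uniform upper bound for $u$, so they give no information when such a bound is unavailable.

The aim of this paper is to treat all $b>0$. We show that, in dimensions $N\le4$, any quadratic damping limits concentration to the rate dictated by scaling, and that this is enough to give pointwise persistence.

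\subsection{Notations and statements of the main results}

Throughout, $\chi,b,\mu,\tau>0$ and $a,\lambda\ge0$. A positive constant is called \emph{universal} if it depends only on $N,\chi,b,\mu,\tau$ and an upper bound for $a+\lambda$. In Theorems \ref{T-exist} and \ref{T-pers} we assume $a,\lambda>0$, and universal constants there may depend on the values of $a$ and $\lambda$. The letters $c$ and $C$ denote universal constants unless stated otherwise.

Let $D\subset\R^N\times\R$ be open. A \emph{weak solution in $D$} is a pair $(u,v)$ with
\[
u\ge0,\qquad u,\ v,\ |\nabla v|\in L^2_{\rm loc}(D),
\]
which satisfies \eqref{main} in the sense of distributions. No energy or entropy inequality is required. A point of $D$ is \emph{regular} if $u$ is essentially bounded near it, and \emph{singular} otherwise. The set of singular points is denoted by $\Sigma$.

For $z=(x,t)$ put $Q_r(z)=B_r(x)\times(t-r^2,t)$. We call $Q_r(z)$ \emph{admissible} if $r\le1$ and $\overline{Q_r(z)}\subset D$. Define
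\begin{align*}
\Psi(z,r)&=r^{-N}\iint_{Q_r(z)}\big(u+|\nabla v|^2\big),\\
H(z,r)&=r^{2-N}\Big[\esssup_{t-r^2<s<t}\int_{B_r(x)}\big(u+|\nabla v|^2\big)(\cdot,s)+\iint_{Q_r(z)}\big(u^2+|D^2v|^2\big)\Big].
\end{align*}
Both are invariant under the scaling $(u,v)\mapsto(r^2u(rx,r^2t),v(rx,r^2t))$.

Let $0\le u_0\in L^\infty(\R^N)$ and $v_0\in W^{1,\infty}(\R^N)$. A \emph{global weak solution} with these data is a weak solution in $\R^N\times(0,\infty)$ such that
\[
\sup_{x\in\R^N}\int_0^T\!\!\int_{B_1(x)}\big(u^2+v^2+|\nabla v|^2\big)<\infty\quad\text{for all }T>0,
\]
and such that the initial value problem is satisfied against all test functions in $C_c^\infty(\R^N\times[0,\infty))$. As in \cite{ShXu}, $C^b_{\rm unif}$ is the space of bounded uniformly continuous functions on $\R^N$, and $C^{b,1}_{\rm unif}$ consists of those whose gradient also belongs to it.

The first theorem shows that solutions can always be continued for all time.

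\begin{tm}\label{T-exist}
Let $N\ge1$ and $a,\lambda>0$. For all nonnegative $u_0\in C^b_{\rm unif}$ and $v_0\in C^{b,1}_{\rm unif}$, there is a global weak solution which agrees with the classical solution as long as the latter exists.
\end{tm}

The second theorem is the basic estimate of the paper.

\begin{tm}\label{T-crit}
Let $N\le4$. There are universal constants $C,\gamma>0$ such that, for every weak solution and every admissible $Q_R(z)$,
\begin{equation}\label{crit}
H(z,r)\le C\Big(1+\Big(\frac rR\Big)^\gamma\Psi(z,R)\Big)\qquad\text{for all }0<r\le\frac R2 .
\end{equation}
\end{tm}

The third theorem says that the value of $u$ at a point controls the solution near that point. With $\gamma$ as above, put
\[
\Theta(z,R)=R^{-2}\big(1+\Psi(z,R)\big)^{2/\gamma}.
\]

\begin{tm}\label{T-point}
Let $N\le4$ and let $(u,v)$ be a weak solution in $D$. After modification on a null set, $u:D\to[0,\infty]$ is continuous, $\Sigma=\{u=\infty\}$, and $(u,v)$ is smooth in $D\setminus\Sigma$. If $z\notin\Sigma$, $Q_R(z)$ is admissible and $\Theta=\Theta(z,R)$, then at $z$
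\begin{equation}\label{point}
|\nabla v|^2+|D^2v|\le C(u+\Theta),\quad|\nabla u|\le C(u+\Theta)^{3/2},\quad|u_t|+|D^2u|\le C(u+\Theta)^2,
\end{equation}
where $C$ is universal.
\end{tm}

This determines the size of any singularity.

\begin{coro}\label{C-prof}
Let $N\in\{3,4\}$ and $z_0=(x_0,t_0)\in\Sigma$. The following hold with universal $c,C$, for all $(x,t)$ sufficiently close to $z_0$ and all sufficiently small $r$.
\begin{itemize}
\item[(1)] $\displaystyle u(x,t)\ge\frac c{|x-x_0|^2+|t-t_0|}$\ \ and\ \ $\displaystyle cr^{N-2}\le\int_{B_r(x_0)}u(\cdot,t_0)\le Cr^{N-2}$.
\item[(2)] If $u$ is radial about $x_0$, then $u(x,t)\le C|x-x_0|^{-2}$.
\item[(3)] If $N=3$, then $\displaystyle\frac cr\le\frac1{r^2}\int_{t_0-r^2}^{t_0}\|u(\cdot,t)\|_{L^\infty(B_r(x_0))}^{1/2}\,dt\le\frac Cr$.
\end{itemize}
\end{coro}

The fourth theorem gives persistence for all values of the parameters.

\begin{tm}\label{T-pers}
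Let $a,\lambda>0$. There are universal constants $m,C>0$ with the following property. If $\inf u_0>0$, then there is $T$, depending on the data only through $\inf u_0$, $\|u_0\|_\infty$ and $\|\nabla v_0\|_\infty$, such that every global weak solution with data $(u_0,v_0)$ satisfies the following.
\begin{itemize}
\item[(1)] For any $N\ge1$ and almost every $t\ge T$,
\[
\sup_{x\in\R^N}\int_{B_1(x)}\big(u+|\ln u|\big)(y,t)\,dy\le C .
\]
\item[(2)] If $N\le4$, then
\[
u(x,t)\ge m\qquad\text{for all }x\in\R^N,\ t\ge T .
\]
Moreover, for $t\ge T$, we have $H(z,r)\le C$ for all $r\le\frac12$, and \eqref{point} holds outside $\Sigma$ with $\Theta$ replaced by $0$.
\end{itemize}
\end{tm}

The last theorem shows that the range of dimensions in Theorems \ref{T-crit} and \ref{T-point} is optimal.

\begin{tm}\label{T-five}
Let $N\ge5$, $0<b<\frac{N-4}{N-2}\chi\mu$, and $\alpha=\frac{N(\chi\mu-b)}{2\chi\mu-b}\in(2,\frac N2)$. For some $R>0$ there is a positive, radial, time-independent weak solution in $B_R(0)\times\R$ such that $|x|^\alpha u$ and $|x|^{\alpha-1}|\nabla v|$ have positive finite limits as $x\to0$. For this solution, $H(0,r)\to\infty$ as $r\to0$, and $|\nabla v|^2/u\to\infty$ as $x\to0$.
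\end{tm}

\subsection{Remarks on the main results}

\begin{itemize}
\item[1.] For $N\le4$, Theorem \ref{T-pers}(2) gives the lower bound of \cite[Theorem 1.3]{ShXu} without any relation between $b$ and $\chi\mu$, and for all $\tau>0$. It covers global classical solutions whether or not they are uniformly bounded, and it covers every weak continuation past a blow-up time. The main cases are $N=3,4$.

\item[2.] The usual estimates bound $u$ in $L^\infty_tL^1_x\cap L^2_{x,t}$ and $\nabla v$ in $L^\infty_tL^2_x$. They give only $H(z,r)=O(r^{2-N})$, and Theorem \ref{T-crit} gains the whole missing power of $r$. The theorem depends on $\tau>0$. Indeed, for $N=3$, $\tau=0$ and $b<\chi\mu/3$, the solutions of Liu, Wang and Zhou \cite{LWZ} have size $(T-t)^{-1}$ on a ball of radius $(T-t)^\beta$ with $\beta<\frac12$. This is incompatible with \eqref{crit}.

\item[3.] Corollary \ref{C-prof}(1) needs no symmetry or monotonicity, and (3) says that blow-up in three dimensions has the self-similar rate on average in time. For the parabolic-elliptic system without source, Souplet and Winkler \cite{SoWi} obtained the profile $|x|^{-2}$ for a class of radially decreasing solutions. For radial solutions of the fully parabolic system without source, the upper bound in \cite{Wi20} has exponent larger than $N(N-1)$.

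\item[4.] The proof has three main steps.

i) We test the first equation with a cutoff which lasts for a time $r^2$ but decreases logarithmically in space between the radii $r$ and $2^Lr$. For $N\le4$, the mass that chemotaxis carries into this region is at most $C/L$ times the size of the signal at the larger scales, in scale-invariant units. The second equation bounds the signal in terms of $u$, and the factor $1/L$ closes the iteration.

ii) At a given point, we consider a scale $\rho$ at which $\Psi$ equals a small fixed constant. By i), the signal at this scale cannot come entirely from far away. Hence there is a definite amount of mass nearby.

iii) An inequality for $\ln u$ spreads this mass, even across singular points, and gives $u\ge c\rho^{-2}$ at the given point.

\item[5.] Several tools are borrowed. The decay scheme of Lemma \ref{L-eps} is in the tradition of Caffarelli, Kohn and Nirenberg \cite{CKN}. Lemma \ref{L-pos} adapts the logarithmic estimates of Nash \cite{Na} and Moser \cite{Mo}. The use of $\int\ln u$ for persistence is due to Tao and Winkler \cite{TaWi}. The proof of Theorem \ref{T-exist} follows the strategy of Lankeit \cite{La}. The form of \eqref{point} is modeled on Perelman's derivative estimates for the scalar curvature \cite{Pe}. To our knowledge, step i) and the results which rest on it are new.

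\item[6.] Theorems \ref{T-crit} and \ref{T-point} are local, so they apply in the interior of any domain. We do not treat curved boundaries. We also do not decide whether singularities actually form for $N=3,4$, whether weak solutions are unique, or whether Theorem \ref{T-pers}(2) holds for $N\ge5$.
\end{itemize}

Section 2 collects local estimates valid in all dimensions. Theorem \ref{T-exist} is proved in Section 3, and Theorem \ref{T-crit} in Section 4. Section 5 contains the proofs of Theorem \ref{T-point} and Corollary \ref{C-prof}. Section 6 deals with persistence, and Section 7 with the example for $N\ge5$.

\section{Preliminaries}

In this section $N\ge1$ is arbitrary and $(u,v)$ is a weak solution in $D$. We write $w=\nabla v$. When the center is fixed, we omit it from the notation. Put
\[
M(r)=r^{-N}\iint_{Q_r}u,\qquad E(r)=r^{-N}\iint_{Q_r}|w|^2,\qquad A(r)=r^{2-N}\iint_{Q_r}u^2 .
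\]
Thus $\Psi=M+E$ and $M\le CA^{1/2}$. Rescaling $Q_r(z)$ to $Q_1(0)$ preserves these quantities and replaces $a,\lambda$ by $r^2a,r^2\lambda$. For $r\le1$ this does not affect universal constants. We use \cite{LSU,Li} for linear parabolic theory.

By interior $L^2$ theory, $v_t$ and $\nabla w$ belong to $L^2_{\rm loc}$, and
\begin{equation}\label{weq}
\tau w_t=\Delta w-\lambda w+\mu\nabla u
\end{equation}
may be tested with $w$ times a cutoff. In any cylinder compactly contained in $D$, there is a set $\mathcal T$ of times, of full measure, such that $u(\cdot,t)\in L^2$ for $t\in\mathcal T$ and
\begin{equation}\label{mass}
\int u\zeta\,dx\,\Big|_s^t+b\int_s^t\!\!\int u^2\zeta=\int_s^t\!\!\int u\big(\zeta_t+\Delta\zeta+a\zeta+\chi w\cdot\nabla\zeta\big)
\end{equation}
for $s,t\in\mathcal T$ and all smooth $\zeta$ vanishing near the lateral boundary. For a global weak solution, all this holds on $\R^N$ up to $t=0$, with $0\in\mathcal T$ and with uniformly local bounds for $\nabla w$. To see this for $v$, apply the $L^2$ theory to $v$ times a spatial cutoff.

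Let $\Gamma$ and $\Gamma_0$ be the fundamental solutions of $\tau\p_t-\Delta+\lambda$ and $\p_t-\Delta-a$. For $0<t\le1$,
\begin{equation}\label{kernel}
|\nabla\Gamma|+|\nabla\Gamma_0|\le C(|x|+\sqrt t)^{-N-1}.
\end{equation}
Hence these gradients lie in $L^q(\R^N\times(0,1))$ for $1\le q<\frac{N+2}{N+1}$. Define the space-time convolutions
\[
W_r=\mu\nabla\Gamma*(u\mathbf 1_{Q_r}),\qquad U_r=-\chi\sum_i\p_i\Gamma_0*(uw_i\mathbf 1_{Q_r}).
\]
In $Q_r$ we have $(\tau\p_t-\Delta+\lambda)(w-W_r)=0$ and $(\p_t-\Delta-a)(u-U_r)=-bu^2\le0$. The mean value inequalities for the heat equation therefore give
\begin{equation}\label{mean}
\sup_{Q_{r/2}}|w-W_r|^2\le\frac C{r^{N+2}}\iint_{Q_r}|w-W_r|^2,\qquad
\esssup_{Q_{r/2}}\,(u-U_r)\le\frac C{r^{N+2}}\iint_{Q_r}|u-U_r| .
\end{equation}
Finally, fix $\sigma=\frac1{N+2}$ and $p=\frac{2N+4}{N+3}$. Then $p'=\frac{2N+4}{N+1}\le2+\frac4N$, and H\"older's inequality gives
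\begin{equation}\label{interp}
\|u\|_{L^p}\le\|u\|_{L^1}^\sigma\|u\|_{L^2}^{1-\sigma}.
\end{equation}

\begin{lem}\label{L-energy}
If $Q_r$ is admissible, then $\Psi(r)\le H(r)$ and $H(r/2)\le C\Psi(r)$. If $r=1$, then also $\|w\|_{L^{p'}(Q_{1/2})}^2\le C\Psi(1)$.
\end{lem}

\begin{proof}
The first inequality is immediate. Let $r=1$, and let $0\le\zeta\le1$ be a cutoff equal to $1$ on $Q_{3/4}$ and vanishing near the parabolic boundary of $Q_1$. Use $\zeta^2$ in \eqref{mass}, together with
\[
2\chi u\zeta|w||\nabla\zeta|\le\tfrac b2u^2\zeta^2+C|w|^2 .
\]
This bounds $\esssup_t\int_{B_{3/4}}u+\iint_{Q_{3/4}}u^2$ by $C\Psi(1)$. Next test \eqref{weq} with $w$ times the square of a cutoff for $Q_{1/2}$ in $Q_{3/4}$, and integrate the term $\mu\nabla u$ by parts. This gives
\[
\esssup_t\int_{B_{1/2}}|w|^2+\iint_{Q_{1/2}}|\nabla w|^2\le C\iint_{Q_{3/4}}\big(|w|^2+u^2\big)\le C\Psi(1).
\]
The last assertion follows from the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{2+4/N}_{x,t}$.
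\end{proof}

\begin{lem}\label{L-signal}
If $Q_r$ is admissible and $0<\theta\le\frac12$, then
\begin{align}
E(\theta r)&\le C\theta^2E(r)+C\theta^{-N}M(r)^{2\sigma}A(r)^{1-\sigma},\label{Edecay}\\
\Psi(\theta r)&\le C\theta^2\Psi(r)+C\theta^{-N}\big(1+A(r)\big).\label{Psidecay}
\end{align}
\end{lem}

\begin{proof}
Let $r=1$. Apply Young's convolution inequality with $\nabla\Gamma\in L^q$, where $q=\frac{2N+4}{2N+3}<\frac{N+2}{N+1}$. By \eqref{interp},
\[
\|W_1\|_{L^2(Q_1)}^2\le C\|u\|_{L^p(Q_1)}^2\le CM(1)^{2\sigma}A(1)^{1-\sigma}.
\]
Write $w=(w-W_1)+W_1$ in $Q_\theta$ and use \eqref{mean} to obtain \eqref{Edecay}. Since $M(\theta)\le\theta^{-N}M(1)$ and $M\le CA^{1/2}$, \eqref{Psidecay} follows.
\end{proof}

We shall use the following standard bootstrap. If $u$ and $w$ are bounded in a cylinder, then each solves a heat equation whose right side is a bounded function plus the divergence of a bounded field. So both are H\"older continuous in the interior. Schauder estimates then give smoothness, with interior bounds for all derivatives. If only $u$ is known to be bounded, then $w$ is locally bounded by \eqref{kernel} and \eqref{mean}. Thus $(u,v)$ is smooth in $D\setminus\Sigma$.

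\begin{lem}\label{L-eps}
There is a universal $\eps_0>0$ such that, if $Q_r(z)$ is admissible and $\Psi(z,r)\le\eps_0$, then $z$ is regular and
\begin{equation}\label{epsreg}
r|w|+r^2\big(u+|\nabla w|\big)+r^3|\nabla u|+r^4\big(|u_t|+|D^2u|\big)\le C\quad\text{in }Q_{r/16}(z)\cup\{z\}.
\end{equation}
Moreover, for $z=(x,t)$ and $0<s\le r/16$,
\begin{equation}\label{harnack}
\sup\big\{u(y,t'):\ |y-x|<\tfrac s2,\ \tfrac{s^2}4<t-t'<\tfrac{s^2}2\big\}\le Cu(z).
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1.} Let $r=1$ and $\Psi(1)\le1$. By Lemma \ref{L-energy} and \eqref{interp},
\[
\|U_{1/2}\|_{L^1(Q_{1/2})}\le C\|u\|_{L^p(Q_{1/2})}\|w\|_{L^{p'}(Q_{1/2})}\le C\Psi(1)^{1+\sigma/2}.
\]
For $\theta\le\frac14$, estimate $M(\theta)$ by \eqref{mean}, and estimate $E(\theta)$ by \eqref{Edecay} at scale $\frac12$. This gives
\[
\Psi(\theta)\le C\theta^2\Psi(1)+C\theta^{-N}\Psi(1)^{1+\sigma/2}.
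\]
Fix $\theta$ with $C\theta^2\le\frac12\theta^{3/2}$, and then $\eps\in(0,1)$ with $C\theta^{-N}\eps^{\sigma/2}\le\frac12\theta^{3/2}$. By scaling, $\Psi(z',\rho)\le\eps$ implies $\Psi(z',\theta\rho)\le\theta^{3/2}\Psi(z',\rho)$ for every admissible $Q_\rho(z')$.

\medskip\noindent{\bf Step 2.} Put $\eps_0=2^{-N-1}\eps$, and suppose that $\Psi(1)\le2\eps_0$. For $z'\in Q_{1/2}$ we have $\Psi(z',\frac12)\le\eps$. Iterating Step 1 gives
\begin{equation}\label{morrey}
\iint_{Q_\rho(z')}u\le C\rho^{N+3/2}\qquad(0<\rho\le\tfrac12).
\end{equation}
By \eqref{kernel} and a dyadic decomposition around $z'$,
\[
|W_{1/2}(z')|\le C+C\sum_{j\ge1}2^{j(N+1)}2^{-j(N+3/2)}\le C .
\]
So $|w|\le C$ in $Q_{1/4}$ by \eqref{mean}. Then $u|w|\mathbf 1_{Q_{1/4}}$ also satisfies \eqref{morrey}, and the same sum bounds $U_{1/4}$ in $Q_{1/4}$. By \eqref{mean}, $u\le C$ in $Q_{1/8}$. The bootstrap gives the bounds \eqref{epsreg} in $Q_{1/16}$.

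\medskip\noindent{\bf Step 3.} If $\Psi(z,r)\le\eps_0$, then $\Psi(z+(0,h),r)\le2\eps_0$ for small $h>0$. By Step 2 applied to this shifted cylinder, $z$ is regular, and \eqref{epsreg} extends to $z$ by continuity. In $Q_s(z)$, the function $u\ge0$ solves the linear equation
\[
u_t=\Delta u-\chi w\cdot\nabla u+(a-bu-\chi\nabla\cdot w)u ,
\]
whose coefficients are bounded by $C/s$ and $C/s^2$. The parabolic Harnack inequality gives \eqref{harnack}.
\end{proof}

The next two lemmas require no smallness and allow singular points.

\begin{lem}\label{L-log}
Consider a cylinder $B\times I$ compactly contained in $D$. Let $\varphi\in C_c^\infty(B)$, $0<\kappa\le1$ and $\ell=\ln(u+\kappa)$. Then $\nabla\ell\in L^2(B\times I)$, and for $s<t$ in $\mathcal T$,
\begin{equation}\label{log}
\int\varphi^2\ell\,\Big|_s^t\ge\int_s^t\!\!\int\Big[\tfrac12\varphi^2|\nabla\ell|^2-5|\nabla\varphi|^2-\varphi^2\big(2\chi^2|w|^2+bu\big)+a\varphi^2\frac u{u+\kappa}\Big].
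\end{equation}
For a global weak solution one may take $s=0$.
\end{lem}

\begin{proof}
Let a subscript $\eps$ denote mollification in $x$, and put $f=au-bu^2$. Then
\[
\p_tu_\eps=\Delta u_\eps-\chi\nabla\cdot(u_\eps w)+f_\eps-\chi R_\eps,\qquad R_\eps=\nabla\cdot\big((uw)_\eps-u_\eps w\big).
\]
The commutator lemma of DiPerna and Lions (\cite[Lemma II.1]{DiLi}, \cite[Lemma 2.3]{Lio}) states that, for $u\in L^2$ and $w\in H^1$, we have $\|R_\eps\|_{L^1}\le C\|u\|_{L^2}\|w\|_{H^1}$ and $R_\eps\to0$ in $L^1$, locally in space. By dominated convergence in time, $R_\eps\to0$ in $L^1_{\rm loc}$ in space-time.

Put $\ell^\eps=\ln(u_\eps+\kappa)$ and multiply the equation by $\varphi^2/(u_\eps+\kappa)$. The first two terms on the right contribute
\[
\int\Big[\varphi^2|\nabla\ell^\eps|^2-2\varphi\nabla\varphi\cdot\nabla\ell^\eps+\frac{\chi u_\eps}{u_\eps+\kappa}\,w\cdot\big(2\varphi\nabla\varphi-\varphi^2\nabla\ell^\eps\big)\Big].
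\]
By Young's inequality, this is at least
\[
\int\big[\tfrac12\varphi^2|\nabla\ell^\eps|^2-5|\nabla\varphi|^2-2\chi^2\varphi^2|w|^2\big].
\]
At times in $\mathcal T$ we have $\ell^\eps\to\ell$ in $L^2_{\rm loc}$. Also $(f_\eps-\chi R_\eps)/(u_\eps+\kappa)\to f/(u+\kappa)$ in $L^1_{\rm loc}$. Applying this in a slightly larger cylinder shows that $\nabla\ell^\eps$ is bounded in $L^2(B\times I)$. Weak lower semicontinuity and $u^2/(u+\kappa)\le u$ now give \eqref{log}.
\end{proof}

\begin{lem}\label{L-pos}
Let $R\ge1$ and $\Lambda,\delta>0$. Suppose that $\overline{B_{2R}}\times[-1,0]\subset D$ and
\[
\int_{-1}^0\!\int_{B_{2R}}\big(u^2+|w|^2\big)\le\Lambda,\qquad\int_{-1}^0\!\int_{B_R}u\ge\delta .
\]
Then there are $s_0\in(0,1)$ and $C'$, depending only on $R,\Lambda,\delta$ and universal quantities, such that
\[
\int_{-s_0}^0\!\int_{B_R}(\ln u)_-\le C'.
\]
\end{lem}

\begin{proof}
In this proof, constants may depend on $R,\Lambda,\delta$. Put
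\[
l=\frac\delta{2|B_R|},\qquad\nu(t)=|\{x\in B_R:u(x,t)>l\}| .
\]
The integral of $u$ over the part of $B_R\times(-1,0)$ where $u>l$ is at least $\delta/2$. By the Cauchy--Schwarz inequality, $\int_{-1}^0\nu\ge\delta^2/(4\Lambda)=:2\nu_0$. With $s_0=\nu_0/|B_R|\le\frac12$, we obtain $\int_{-1}^{-s_0}\nu\ge\nu_0$.

Take a radially nonincreasing $\varphi\in C_c^\infty(B_{2R})$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_R$. Let $G(t)=\int\varphi^2\ell/\int\varphi^2$, where $\ell=\ln(u+\kappa)$. The weighted Poincar\'e inequality for such weights \cite[Lemma 3]{Mo} gives
\[
\int\varphi^2|\nabla\ell|^2\ge c\int\varphi^2(\ell-G)^2\ge c\,\nu(t)(\ln l-G)_+^2 .
\]
By \eqref{log}, there is $h\ge0$, independent of $\kappa$ and with $\int_{-1}^0h\le C$, such that $Y(t)=\ln l-G(t)-\int_{-1}^th$ satisfies
\[
Y(t)-Y(s)\le-c\int_s^t\nu Y_+^2\qquad(s<t\text{ in }\mathcal T).
\]
Thus $Y$ extends to a nonincreasing function with $Y'\le-c\nu Y_+^2$ almost everywhere. Suppose that $t>-s_0$ and $Y(t)>0$. Then $1/Y$ is positive and nondecreasing on $(-1,t]$, so
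\[
\frac1{Y(t)}\ge\int_{-1}^t\Big(\frac1Y\Big)'\ge c\nu_0 .
\]
Hence $G(t)\ge-C$ for almost every $t\in(-s_0,0)$. Since $\ell_+\le u$, we get $\int_{B_R}\ell_-\le C+\int_{B_{2R}}u$ at these times. Integrate in time and let $\kappa\to0$.
\end{proof}

\section{Global existence of weak solutions}

In this section $a,\lambda>0$. We begin with a weighted estimate which will also be used in Section 6. For $x_0\in\R^N$ and $\eta\in(0,1)$, put
\[
\psi(x)=e^{-\eta\sqrt{1+|x-x_0|^2}},\qquad\av f=\int_{\R^N}\psi f .
\]
Note that $|\nabla\psi|\le\eta\psi$ and $\Delta\psi\le\eta^2\psi$.

\begin{lem}\label{L-weight}
There are universal $\eta,k,\omega,C_1>0$ such that, for every global weak solution and every $x_0$, the function $Z=\av u+k\av{|w|^2}$ satisfies
\begin{equation}\label{Z}
Z'+\omega Z+\tfrac b2\av{u^2}\le C_1\av u .
\end{equation}
Consequently, for $t\ge0$,
\begin{equation}\label{Zbound}
Z(t)+\int_t^{t+1}\av{u^2}\le C+Ce^{-\omega t}\big(\|u_0\|_\infty+\|\nabla v_0\|_\infty^2\big).
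\end{equation}
The same holds if $\mu u$ in the second equation is replaced by $\mu g(u)$ with $0\le g(u)\le u$.
\end{lem}

\begin{proof}
The uniformly local bounds allow us to use the weight $\psi$ in \eqref{mass} and \eqref{weq}. They show that $Z$ agrees on $\mathcal T$ with an absolutely continuous function, with which we identify it. Young's inequality gives
\[
\frac d{dt}\av u+\frac{3b}4\av{u^2}\le(a+1)\av u+\frac{\chi^2\eta^2}b\av{|w|^2}.
\]
Likewise, from $\mu u|\nabla\cdot w|\le|\nabla w|^2+\frac{N\mu^2}4u^2$ and $\mu\eta u|w|\le\frac{\eta^2}2|w|^2+\frac{\mu^2}2u^2$, we get
\[
\tau\frac d{dt}\av{|w|^2}+2(\lambda-\eta^2)\av{|w|^2}\le\frac{(N+2)\mu^2}2\av{u^2}.
\]
Take $k=\frac{b\tau}{2(N+2)\mu^2}$ and $\omega=\frac\lambda{2\tau}$, and choose $\eta$ with $\eta^2\le\frac\lambda2$ and $\chi^2\eta^2\le bk\omega$. Adding the two inequalities gives \eqref{Z} with $C_1=a+1+\omega$. Since $C_1\av u\le\frac b4\av{u^2}+C$, \eqref{Zbound} follows. The production term was estimated only through its absolute value, which proves the last assertion.
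\end{proof}

\begin{proof}[Proof of Theorem \ref{T-exist}]
Here constants may depend on the data and on the bounded space-time region under consideration.

Replace $\mu u$ by $\mu g_\eps(u)$, where $g_\eps(s)=s/(1+\eps|s|)$. The contraction argument of \cite[Theorem 1.1]{ShXu} applies for any $\tau>0$ and gives a nonnegative local classical solution $(u^\eps,v^\eps)$. Since $g_\eps$ is bounded, $v^\eps$ and $\nabla v^\eps$ are bounded on finite time intervals. Duhamel's formula, with the term $-bu^2$ dropped, then gives
\[
\|u^\eps(t)\|_\infty\le C+C_\eps\int_0^t(t-s)^{-1/2}\|u^\eps(s)\|_\infty\,ds .
\]
By the singular Gronwall inequality, the solution is global.

By Lemma \ref{L-weight} and linear theory, the functions $u^\eps$, $v^\eps$, $\nabla v^\eps$, $D^2v^\eps$ and $v^\eps_t$ are bounded in $L^2(B_1(x)\times(0,T))$, uniformly in $x$ and $\eps$. Hence $\nabla v^\eps$ is locally bounded in $L^{p'}$, and $(v^\eps,\nabla v^\eps)$ is locally precompact in $L^2$. If $\zeta$ is a spatial cutoff, then $\zeta u^\eps$ solves a heat equation with right side $f+\nabla\cdot F$, where $f$ and $F$ are bounded in $L^1$. The heat kernel and its gradient are integrable over finite time intervals. So, by the Kolmogorov--Riesz criterion, $u^\eps$ is locally precompact in $L^1$.

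Let $\beta(s)=(1+s)\ln(1+s)-s$. Then $0\le s\beta'(s)-\beta(s)\le s$, and, omitting $\eps$,
\[
\p_t\beta(u)\le\Delta\beta(u)-\chi\nabla\cdot(\beta(u)\nabla v)+\chi u|\Delta v|+(au-bu^2)\ln(1+u).
\]
Since $0\le\beta(u)\le u\ln(1+u)\le C(1+u^{2/p})$, these functions are locally bounded in $L^p$. Testing with a spatial cutoff therefore bounds $(u^\eps)^2\ln(1+u^\eps)$ locally in $L^1$. By Vitali's theorem, a subsequence of $(u^\eps,v^\eps,\nabla v^\eps)$ converges in $L^2_{\rm loc}(\R^N\times[0,\infty))$. The limit is a global weak solution.

Finally, $g_\eps$ has Lipschitz constant $1$ and $|g_\eps(s)-s|\le\eps s^2$. Continuous dependence in the contraction argument shows that $(u^\eps,v^\eps)$ converges uniformly to the classical solution on compact subintervals of its interval of existence.
\end{proof}

\section{The scale-invariant estimate}

In this section we prove Theorem \ref{T-crit}. The restriction $N\le4$ enters the paper only through the following lemma.

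\begin{lem}\label{L-key}
Let $N\le4$, let $L\ge1$ be an integer, and suppose that $Q_{2^{L+1}r}$ is admissible. Then
\begin{equation}\label{key}
A(r)\le C\,2^{NL}+\frac CL\max_{2\le j\le L+1}\Psi(2^jr),
\end{equation}
where $C$ is universal and independent of $L$.
\end{lem}

\begin{proof}
Rescale so that $r=1$ and the center is the origin. Fix a smooth $\varphi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\[
\varphi(x)=\varphi_0\Big(\frac{\log_2|x|}L\Big).
\]
Then $\varphi=1$ on $B_1$, $\varphi=0$ outside $B_{2^L}$, $|D^2\varphi|\le C$, and
\[
|\nabla\varphi(x)|\le\frac C{L|x|}\mathbf 1_{\{1\le|x|\le2^L\}}.
\]
Let $\zeta(x,t)=\varphi(x)\zeta_0(t)$, where $0\le\zeta_0\le1$ is a fixed smooth function vanishing for $t\le-3$ and equal to $1$ for $t\ge-1$. Note that the time interval does not depend on $L$.

Use $\zeta^4$ in \eqref{mass}. Since $(\p_t+\Delta+a)\zeta^4\le C\zeta^2$, we obtain
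\begin{align*}
b\int_{-4}^0\!\int u^2\zeta^4&\le C\int_{-4}^0\!\int u\zeta^2\big(1+|w||\nabla\varphi|\big)\\
&\le\frac b2\int_{-4}^0\!\int u^2\zeta^4+C\,2^{NL}+C\int_{-4}^0\!\int|w|^2|\nabla\varphi|^2 .
\end{align*}
Split the last integral into the annuli $B_{2^j}\setminus B_{2^{j-1}}$, $1\le j\le L$. For almost every $t\in(-4,0)$ we have $\int_{B_{2^j}}|w(\cdot,t)|^2\le2^{j(N-2)}H(2^j)$. Therefore
\[
\int_{-4}^0\!\int|w|^2|\nabla\varphi|^2\le\frac C{L^2}\sum_{j=1}^L2^{j(N-4)}H(2^j)\le\frac CL\max_{1\le j\le L}H(2^j),
\]
because $N\le4$. By Lemma \ref{L-energy}, applied before rescaling, $H(2^j)\le C\Psi(2^{j+1})$. This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-crit}]
By scaling we may assume $R=1$. First fix $\theta\le\frac12$ so that the coefficient of $\Psi(r)$ in \eqref{Psidecay} is at most $\frac14$. Then insert \eqref{key} into \eqref{Psidecay}, and fix $L$ so that the coefficient of the maximum is at most $\frac14$. With $\vartheta=2^{-L-1}\theta$, we obtain
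\begin{equation}\label{iter}
\Psi(s)\le C_0+\frac12\sup_{s/\theta\le\rho\le s/\vartheta}\Psi(\rho)\qquad(0<s\le\vartheta),
\end{equation}
where $C_0$ is universal. Define $\gamma>0$ by $\vartheta^\gamma=\frac12$. We claim that
\begin{equation}\label{claim}
\Psi(s)\le2C_0+2\vartheta^{-N}\Psi(1)\,s^\gamma\qquad(0<s\le1).
\end{equation}
For $\vartheta\le s\le1$, this follows from $\Psi(s)\le\vartheta^{-N}\Psi(1)$ and $s^\gamma\ge\frac12$. Suppose that it holds on $[s_1,1]$ for some $s_1\le\vartheta$. For $\theta s_1\le s\le s_1$, \eqref{iter} then gives
\[
\Psi(s)\le C_0+\tfrac12\big(2C_0+2\vartheta^{-N}\Psi(1)(s/\vartheta)^\gamma\big)=2C_0+2\vartheta^{-N}\Psi(1)\,s^\gamma .
\]
So \eqref{claim} follows by induction. Since $H(r)\le C\Psi(2r)$, the theorem is proved.
\end{proof}

\section{Pointwise estimates}

Throughout this section $N\le4$. By Theorem \ref{T-crit}, there is a universal $H_*$ such that, for every admissible $Q_R(z)$,
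\begin{equation}\label{Hstar}
H(z,\rho)\le H_*\qquad\text{for }0<\rho\le\tfrac12\Theta(z,R)^{-1/2}.
\end{equation}
The next proposition turns a lower bound for the average $\Psi$ into a lower bound for $u$ at the vertex of the cylinder.

\begin{prop}\label{P-lower}
There are universal $c_0\in(0,\frac14)$ and $c_1>0$ with the following property. Let $z$ be regular, let $Q_R(z)$ be admissible, and let $0<r\le c_0\Theta(z,R)^{-1/2}$. Then
\[
\Psi(z,r)\ge\frac{\eps_0}2\quad\Longrightarrow\quad u(z)\ge\frac{c_1}{r^2}.
\]
\end{prop}

\begin{proof}
Since $z$ is regular, $\Psi(\rho)\to0$ as $\rho\to0$. By continuity there is $\rho\in(0,r]$ with $\Psi(\rho)=\eps_0/2$. Let $K\ge2$ be a universal constant to be chosen, and put $c_0=1/(4K)$. Then \eqref{Hstar} holds at all scales up to $2K\rho$.

\medskip\noindent{\bf Step 1.} \emph{There is mass at scale $K\rho$.} By \eqref{Edecay} with $\theta=1/K$,
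\[
\frac{\eps_0}2=M(\rho)+E(\rho)\le K^NM(K\rho)+CK^{-2}H_*+CK^NM(K\rho)^{2\sigma}H_*^{1-\sigma}.
\]
Fix $K$ so that $CK^{-2}H_*\le\eps_0/4$. It follows that $M(K\rho)\ge\delta$ for a universal $\delta>0$.

\medskip\noindent{\bf Step 2.} \emph{This mass reaches $z$.} Rescale $Q_{K\rho}(z)$ to $Q_1(0)$, and call the new density $\tilde u$. The rescaled solution satisfies $H(2)\le H_*$ and $M(1)\ge\delta$. Lemma \ref{L-pos}, used on the balls $B_1\subset B_2$, gives a universal $s_0$ with
\[
\int_{-s_0}^0\!\int_{B_1}(\ln\tilde u)_-\le C .
\]
Put $s=\min\{\sqrt{s_0},1/(16K)\}$. The cylinder $B_{s/2}\times(-s^2/2,-s^2/4)$ lies in $B_1\times(-s_0,0)$ and has universal size. Hence the supremum of $\tilde u$ over it is at least a universal constant. The rescaled solution also has $\Psi(1/K)=\eps_0/2$, so \eqref{harnack} gives $\tilde u(0)\ge c$. Therefore $u(z)\ge c(K\rho)^{-2}\ge c_1r^{-2}$.
\end{proof}

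\begin{proof}[Proof of Theorem \ref{T-point}]
The set $\Sigma$ is relatively closed, and $(u,v)$ is smooth outside it. By the Lebesgue differentiation theorem for parabolic cylinders, $\Psi(z,r)=O(r^2)$ as $r\to0$ for almost every $z$. So $\Sigma$ is a null set by Lemma \ref{L-eps}. We define $u=\infty$ on $\Sigma$.

Let $z$ be regular, and put
\[
r=\min\big\{c_0,\sqrt{c_1/2}\big\}\,\big(u(z)+\Theta\big)^{-1/2}.
\]
Then $r\le c_0\Theta^{-1/2}$ and $u(z)<c_1r^{-2}$. Proposition \ref{P-lower} forces $\Psi(z,r)<\eps_0/2$. Now \eqref{epsreg} at $z$ gives \eqref{point}.

It remains to prove continuity at a point $z_0\in\Sigma$. Choose $R>0$, $\Theta_0<\infty$ and a cylindrical neighborhood $\mathcal U$ of $z_0$ such that
\begin{equation}\label{nbhd}
Q_R(z)\text{ is admissible and }\Theta(z,R)\le\Theta_0\quad\text{for all }z\in\mathcal U .
\end{equation}
Fix any $r\le c_0\Theta_0^{-1/2}$. By Lemma \ref{L-eps}, $\Psi(z_0,r)>\eps_0$. Hence $\Psi(z,r)\ge\eps_0/2$ for all $z$ close to $z_0$. For such $z$, either $u(z)=\infty$ or Proposition \ref{P-lower} gives $u(z)\ge c_1r^{-2}$. Since $r$ can be arbitrarily small, $u(z)\to\infty$ as $z\to z_0$.
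\end{proof}

\begin{proof}[Proof of Corollary \ref{C-prof}]
Take $\mathcal U$ and $\Theta_0$ as in \eqref{nbhd}, and put $g=(u+\Theta_0)^{-1/2}$. This function is continuous and $g(z_0)=0$. By \eqref{point},
\[
|\nabla g|+|\p_t(g^2)|\le C_*\quad\text{on }\mathcal U\cap\{g>0\},
\]
with $C_*$ universal. A continuous nonnegative function on an interval, whose derivative is bounded by $C_*$ wherever the function is positive, is $C_*$-Lipschitz. So in $\mathcal U$, $g$ is $C_*$-Lipschitz in $x$ and $g^2$ is $C_*$-Lipschitz in $t$. Also, by \eqref{Hstar}, continuity and Fatou's lemma,
\begin{equation}\label{massall}
\int_{B_r(x_0)}(u+\Theta_0)(\cdot,t)\le Cr^{N-2}
\end{equation}
for all small $r$ and every $t$ close to $t_0$.

(1) The Lipschitz bounds give $g(x,t)^2\le C(|x-x_0|^2+|t-t_0|)$. This is the lower bound for $u$ once $(x,t)$ is close enough to $z_0$ for $\Theta_0$ to be absorbed. Integrating it at $t=t_0$ and using \eqref{massall} gives the bounds for the mass.

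(2) Let $r=|x-x_0|>0$ and $\rho=g(x,t)$. By symmetry, $g(\cdot,t)\le\rho+C_*s$ on the sphere of radius $r+s$ about $x_0$. By \eqref{massall} with radius $2r$,
\[
Cr^{N-2}\ge r^{N-1}\int_0^r\frac{ds}{(\rho+C_*s)^2}=\frac{r^N}{\rho(\rho+C_*r)} .
\]
Hence $\rho\ge cr$, which gives $u(x,t)\le Cr^{-2}$.

(3) The lower bound follows from (1). For the upper bound, let $\rho(t)$ be the minimum of $g(\cdot,t)$ on $\overline{B_r(x_0)}$. If $\rho(t)\le r$, then, since $N=3$,
\[
\int_{B_{2r}(x_0)}(u+\Theta_0)^2\ge\int_{|y|<r}\frac{dy}{(\rho(t)+C_*|y|)^4}\ge\frac c{\rho(t)},
\]
where both sides are infinite if $\rho(t)=0$. In all cases, therefore,
\[
\|u(\cdot,t)\|_{L^\infty(B_r(x_0))}^{1/2}\le\frac1{\rho(t)}\le\frac1r+C\int_{B_{2r}(x_0)}(u+\Theta_0)^2 .
\]
By \eqref{Hstar}, the integral of the right side over $(t_0-r^2,t_0)$ is at most $Cr+C\Theta_0^2r^5$. This is at most $Cr$ for small $r$.
\end{proof}

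\section{Persistence}

In this section $a,\lambda>0$, and $(u,v)$ is a global weak solution with $\inf u_0>0$. We keep the notation of Lemma \ref{L-weight}. By \eqref{Zbound}, there are a universal $M_*$ and an integer $T_0\ge1$, depending on $\|u_0\|_\infty$ and $\|\nabla v_0\|_\infty$, such that
\begin{equation}\label{absorb}
Z(t)+\int_t^{t+1}\av{u^2}\le M_*\qquad\text{for all }t\ge T_0,\ x_0\in\R^N .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-pers}]
We proceed in four steps. In the first three, $N$ is arbitrary and $x_0$ is fixed. No constant depends on $x_0$.

\medskip\noindent{\bf Step 1.} \emph{An inequality for the mean of $\ln u$.} By dilating a fixed bump function, we find a universal $R_0$ and a function $\varphi\in C_c^\infty(B_{R_0}(x_0))$, of fixed shape, such that
\[
\int\varphi^2=1,\qquad5\int|\nabla\varphi|^2\le\frac a2,\qquad\varphi\ge c\ \text{ on }B_1(x_0).
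\]
Put $G(t)=\int\varphi^2\ln u(\cdot,t)$ for $t\in\mathcal T$. In \eqref{log}, take $s=0$, drop the two nonnegative terms, and let $\kappa\to0$. This shows that $G(t)>-\infty$. Since $x_0$ is arbitrary, $u>0$ almost everywhere. We can now let $\kappa\to0$ in \eqref{log} while keeping the last term. As $\varphi^2\le C\psi$, there is a universal $C_2$ such that
\begin{equation}\label{G}
G(t)-G(s)\ge\frac a2(t-s)-C_2\int_s^tZ\qquad(s<t\text{ in }\mathcal T).
\end{equation}

\medskip\noindent{\bf Step 2.} \emph{Time intervals which carry mass.} Put $\delta=\frac{a\omega}{4C_1C_2}$. Call an integer $n\ge T_0+1$ \emph{occupied} if $\int_{n-1}^n\av u\ge\delta$. We claim that, for each occupied $n$, there is $s\in\mathcal T\cap(n-1,n)$ with
\begin{equation}\label{occupied}
G(s)\ge-C_3,
\end{equation}
where $C_3$ is universal.

Indeed, \eqref{absorb} holds for all centers. So the mass of $u$ in every unit ball is at most $C$ for almost every $t\ge T_0$. Since $\psi$ decays exponentially, there is a universal $R\ge\max\{1,R_0\}$ such that $\int_{|x-x_0|>R}\psi u\le\delta/2$ at these times. Hence
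\[
\int_{n-1}^n\!\int_{B_R(x_0)}u\ge\frac\delta2 .
\]
By \eqref{absorb}, Lemma \ref{L-pos} applies in $B_{2R}(x_0)\times(n-1,n)$ with a universal $\Lambda$. It gives a time $s\in\mathcal T\cap(n-1,n)$ with $\int_{B_R(x_0)}(\ln u(\cdot,s))_-\le C$. This proves \eqref{occupied}.

\medskip\noindent{\bf Step 3.} \emph{Proof of (1).} Let $t\in\mathcal T$ with $t\ge T_0$. Let $n$ be the largest occupied integer not exceeding $t$, or $n=T_0$ if there is none. By this choice and \eqref{absorb},
\[
\int_n^t\av u\le\delta(t-n)+M_* .
\]
Integrating \eqref{Z} over $(n,t)$, we obtain
\begin{equation}\label{empty}
C_2\int_n^tZ\le\frac{C_2}\omega\Big(M_*+C_1\int_n^t\av u\Big)\le C+\frac a4(t-n).
\end{equation}
If $n$ is occupied, apply \eqref{G} with the time $s$ from Step 2. By \eqref{absorb} and \eqref{empty},
\[
G(t)\ge-C_3-C_2M_*-C .
\]
If there is no occupied integer up to $t$, apply \eqref{G} with $s=0$. Then
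\[
G(t)\ge\ln\inf u_0-C_2\int_0^{T_0}Z-C+\frac a4(t-T_0).
\]
By \eqref{Zbound}, the right side is nonnegative for $t\ge T_1$, where $T_1\ge T_0$ depends on the data only through $\inf u_0$, $\|u_0\|_\infty$ and $\|\nabla v_0\|_\infty$.

In both cases $G(t)\ge-C$ for $t\in\mathcal T$, $t\ge T_1$. Since $|\ln u|\le2u-\ln u$, \eqref{absorb} gives
\begin{equation}\label{logmean}
\int_{B_1(x_0)}\big(u+|\ln u|\big)(\cdot,t)\le C\qquad(t\in\mathcal T,\ t\ge T_1).
\end{equation}
This is (1).

\medskip\noindent{\bf Step 4.} \emph{Proof of (2).} Let $N\le4$, $T=T_1+1$, and $z=(x,t)$ with $t\ge T$. By \eqref{absorb}, $\Psi(z,1)\le C$. Hence $H(z,r)\le C$ for $r\le\frac12$ by Theorem \ref{T-crit}, and $\Theta(z,1)\le\Theta_*$ for a universal $\Theta_*\ge1$. Put $r_*=c_0\Theta_*^{-1/2}$. There are three cases.

If $z$ is singular, then $u(z)=\infty$.

If $z$ is regular and $\Psi(z,r_*)\ge\eps_0/2$, then $u(z)\ge c_1r_*^{-2}$ by Proposition \ref{P-lower}.

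If $\Psi(z,r_*)<\eps_0/2$, apply \eqref{harnack} with $s=r_*/16$. By \eqref{logmean} with $x_0=x$, the supremum in \eqref{harnack} is at least $\exp(-C/|B_{s/2}|)$. So again $u(z)\ge c$.

Thus $u(z)\ge m$ for a universal $m>0$. Finally, $\Theta(z,1)\le(\Theta_*/m)u(z)$, so $\Theta$ can be dropped from \eqref{point}.
\end{proof}

\section{Supercritical singularities in dimensions $N\ge5$}

In this section we construct the solution of Theorem \ref{T-five}.

\begin{proof}[Proof of Theorem \ref{T-five}]
Replacing $(u,v)$ by $(\chi\mu u,\chi v)$, we may assume $\chi=\mu=1$. Then $\alpha=\frac{N(1-b)}{2-b}$, and the condition on $b$ is equivalent to $2<\alpha<\frac N2$. Put $\xi_*=N-\alpha=\frac N{2-b}$, so that $(1-b)\xi_*=\alpha$.

\medskip\noindent{\bf Step 1.} \emph{An auxiliary system.} For $X=(y,\xi,h,r)$ and $k$, with a dot denoting $d/ds$, consider
\begin{equation}\label{ode}
\begin{cases}
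\dot y=y\big(N-2-\xi(1-h)\big),\\
\dot\xi=\xi\big(N-k-\xi(1-h)\big),\\
\dot h=kh-\lambda r^2/\xi,\\
\dot r=r,\\
y\dot k=y\big(k(k+2-N)+ar^2\big)+(1-b-h)\xi-k .
\end{cases}
\end{equation}
Write this as $\dot X=F(X,k)$, $y\dot k=g(X,k)$. Let $X_*=(0,\xi_*,0,0)$. At $(X_*,\alpha)$ we have $F=0$, $g=0$ and $\p_kg=-1$.

The smooth system $X'=yF$, $k'=g$ therefore has an equilibrium at $(X_*,\alpha)$. Its linearization has the eigenvalue $-1$ and the four-dimensional kernel $\{dg=0\}$. By the center manifold theorem \cite{Ca}, there is a $C^2$ function $\mathcal K$, defined near $X_*$, with
\[
\mathcal K(X_*)=\alpha,\qquad\p_\xi\mathcal K(X_*)=1-b,\qquad y\,\nabla\mathcal K\cdot F(X,\mathcal K)=g(X,\mathcal K).
\]
So every solution of $\dot X=F(X,\mathcal K(X))$ near $X_*$ gives a solution of \eqref{ode} with $k=\mathcal K(X)$.

The linearization of this reduced system at $X_*$ is triangular. The variables $y,h,r$ decouple, with eigenvalues $\alpha-2$, $\alpha$, $1$, and the remaining eigenvalue is $-(2-b)\xi_*=-N$. Hence the local unstable manifold is a graph over $(y,h,r)$. Choose a point on it with $y>0$, $r>0$ and $h=0$. Its backward orbit converges exponentially to $X_*$, and $y$ and $r$ stay positive along it. If $\lambda=0$, then $h\equiv0$. After shifting $s$ we have $r=e^s$. By the first equation, $r^{2-\alpha}y$ has a positive limit as $r\to0$.

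\medskip\noindent{\bf Step 2.} \emph{The stationary solution.} Regard $r$ as $|x|$, and put $u=\xi/(yr^2)$. The first two equations of \eqref{ode} give $\dot u=-ku$. If $\lambda>0$, put $v=hu/\lambda$. The third equation then gives $\dot v=-1/y$. If $\lambda=0$, let $v$ be a primitive of $-1/y$. In both cases $\lambda v=hu$, and
\[
r^2\Delta v=\ddot v+(N-2)\dot v=-\frac{\xi(1-h)}y=r^2(\lambda v-u).
\]
By the last equation of \eqref{ode},
\[
\frac{r^2}u\big[\Delta u-\nabla\cdot(u\nabla v)+au-bu^2\big]=k(k+2-N)-\dot k+\frac{(1-b-h)\xi-k}y+ar^2=0 .
\]
Thus $(u,v)$ is a classical stationary solution in a punctured ball. As $r\to0$, each of
\[
r^\alpha u,\qquad r^{\alpha+1}|\nabla u|,\qquad r^{\alpha-2}v,\qquad r^{\alpha-1}|\nabla v|
\]
has a positive finite limit. In particular, $u$ and $v$ are positive in a smaller ball.

Since $\alpha<N/2$, the functions $u,v,\nabla v$ are square integrable near the origin. When the equations are integrated by parts outside $B_r$, the boundary terms are $O(r^{N-2-\alpha}+r^{N-2\alpha})$, and so tend to zero. Hence $(u,v)$ is a weak solution across the origin. Finally, $H(0,r)\ge\Psi(0,r)$, which is bounded below by a positive multiple of $r^{4-2\alpha}$, and $|\nabla v|^2/u$ is comparable to $r^{2-\alpha}$. Both tend to infinity because $\alpha>2$.
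\end{proof}

\end{document}
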